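\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal{B}([0,n],i+1)}
\DeclareMathOperator{\inv}{inv}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Cup-$i$ coproducts via exterior algebra]{Cup-$i$ coproducts and higher Bruhat orders \\ via exterior algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55U15, 55S10, 06A07}

\begin{document}

\begin{abstract}
We give a short algebraic proof of the theorem of G.~Laplante-Anfossi and N.~J.~Williams which identifies the elements of the higher Bruhat orders with the cup-$i$ coproducts on a simplex that have no redundant terms.
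Written in an exterior algebra, the homotopy formula splits into sums indexed by tournaments, and these telescope when the tournaments are transitive.
The argument works over the integers and uses no zonotopal tilings.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The cup-$i$ coproducts $\Delta_i$ of N.~E.~Steenrod \cite{Ste47} are the chain-level operations behind the Steenrod squares.
The first is the Alexander--Whitney diagonal, and each later one is a homotopy between its predecessor and the opposite of that predecessor.
The higher Bruhat orders $\B$ of Yu.~I.~Manin and V.~Schechtman \cite{MS89} form a similar tower, beginning with the weak order on permutations.
Following G.~M.~Ziegler \cite{Zie93}, one regards their elements as the \emph{consistent} families of $(i+2)$-subsets of $[0,n]=\{0,\dots,n\}$.

G.~Laplante-Anfossi and N.~J.~Williams discovered that the two towers match \cite[Constr.~3.2, Thms.~3.5, 3.7 and~3.10]{LW23}.
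In this paper we prove their theorem directly from the definition of consistency, in the following form.
Let $C$ be the integral chain complex of the $n$-simplex, and let $T$ be the symmetry of $C\otimes C$.

\begin{theorem*}[Construction~\ref{const}, Theorems~\ref{thm:steenrod}, \ref{thm:homotopy} and~\ref{thm:all}]
Let $i\geq0$.
Every subset $U\subseteq\binom{[0,n]}{i+2}$ determines a coproduct $\Delta_i^U\colon C\to C\otimes C$ of degree $i$, equal to that of \cite{LW23} when $U\in\B$, and the following hold.
\begin{enumerate}
\item The minimum and maximum of $\B$ give $\Delta_i$ and $T\Delta_i$, in an order and with signs depending only on $i$.
\item The map $f=\Delta_i^U$ satisfies the homotopy formula
\begin{equation}\label{H}\tag{H}
\partial f-(-1)^if\partial=(1+(-1)^iT)\Delta_{i-1}^{\emptyset}
\end{equation}
if and only if $U\in\B$.
\item Let $f\colon C\to C\otimes C$ be a linear map satisfying \eqref{H}, with $f(p)=p\otimes p$ on vertices if $i=0$.
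If $f(S)$ has at most $\binom{|S|}{i+1}$ terms for every face $S$, then $f=\Delta_i^U$ for a unique $U\in\B$.
\end{enumerate}
\end{theorem*}

Here $\Delta_{-1}^\emptyset=\Delta_{-1}=0$.
By (1), the right-hand side of \eqref{H} is $\pm(\Delta_{i-1}+(-1)^iT\Delta_{i-1})$, so \eqref{H} asks for a homotopy between $\Delta_{i-1}$ and its opposite.
In \cite[Thm.~3.10]{LW23}, having no redundant terms means that each $f(S)$ has as few terms as possible.
This implies the bound in (3), because the solution $\Delta_i^\emptyset$ has exactly $\binom{|S|}{i+1}$ terms on $S$.

The proof in \cite{LW23}, see also \cite{LW24}, is the only one we know of.
It rests on the bijection of M.~Kapranov, V.~Voevodsky and H.~Thomas between higher Bruhat orders and tilings of cyclic zonotopes \cite{KV91,Tho03}, and on a description of the upper and lower facets of the tiles.
Four sign lemmas match the algebraic boundary with the geometric one.
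For (3), one must also recognise that a family of cubes whose facets cancel is a tiling.

We need none of these steps.
Both (2) and (3) come from one application of the Leibniz rule in an exterior algebra with generators $x_a,y_a$ (Lemma~\ref{lem:leibniz}).
For (2), it turns the left-hand side of \eqref{H} into telescoping sums.
For (3), setting $x_a=y_a$ in the same identity exhibits $\binom{|S|}{i+1}$ terms which $f(S)$ cannot avoid.
Since $\Delta_i^U$ is defined for every $U$, consistency plays no part in that induction, and is supplied at the end by (2).

Several ingredients are borrowed.
The rule which distributes vertices between the tensor factors is that of \cite{LW23}, where it comes from \cite{Tho03}.
Lemma~\ref{lem:leibniz} is an algebraic counterpart of \cite[Prop.~3.6]{LW23}, and the plan of inducting on faces and finding one term for each $(i+1)$-subset is also taken from that paper.
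The algebra structure on the augmented chains of a simplex is well known; F.~Cantero-Mor\'an and A.~Medina-Mardones use it to construct power operations \cite{CM24}, and the latter uses a dual exterior algebra model, modulo~$2$, in his axiomatic characterisation of the cup-$i$ products \cite{Med18}.
The orders in Lemma~\ref{lem:tournament} are familiar too: for $i=1$ they are the local sequences of a pseudoline arrangement, see \cite{FW01}.

\subsection*{Outline}
Section~\ref{sect:back} fixes definitions, and Section~\ref{sect:main} proves the theorem.
Section~\ref{sect:min}, which is not needed for the proof, explains in what sense the bound in (3) is a minimum.
Appendix~\ref{sect:signs} translates our signs into those of Steenrod and of \cite{LW23}.

\section{Background}\label{sect:back}

This section introduces the two objects being compared and the algebra in which we compare them.
We drop the braces around singletons.
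For $X,Y\subseteq[0,n]$, we write $|X|_{<a}$ and $|X|_{>a}$ for the numbers of elements of $X$ below and above $a$, and put $\inv(X,Y):=\sum_{b\in Y}|X|_{>b}$.

\subsection{Steenrod coproducts}

The complex $C$ has as basis the \emph{faces}, that is, the non-empty sets $S\subseteq[0,n]$, with $S$ in degree $|S|-1$.
Reading the empty set as zero, we have
\begin{align*}
\partial S&=\textstyle\sum_{a\in S}(-1)^{|S|_{<a}}\,(S\setminus a),\\
\partial(X\otimes Y)&=\partial X\otimes Y+(-1)^{|X|-1}X\otimes\partial Y,\\
T(X\otimes Y)&=(-1)^{(|X|-1)(|Y|-1)}\,Y\otimes X.
\end{align*}
A \emph{term} of an element of $C\otimes C$ is a basis element $X\otimes Y$ whose coefficient is non-zero.
We call $X\cap Y$ its \emph{overlap}.

With the conventions of \cite{LW23}, the \emph{Steenrod cup-$i$ coproduct} is
\begin{equation}\label{eq:steenrod}
\Delta_i(S):=\sum_{L\in\binom{S}{i+1}}(-1)^{\inv(L\cup A,B)+i(|S|-1)}\,(L\cup A)\otimes(L\cup B),
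\end{equation}
where $a\in S\setminus L$ belongs to $A$ if $|L|_{<a}$ is even and to $B$ otherwise.
This is the usual sum over overlapping partitions, indexed by their sets $L$ of cut points.

\subsection{Higher Bruhat orders}

The \emph{packet} of $M\in\binom{[0,n]}{i+3}$ is the list of the sets $M\setminus a$, for $a\in M$, in lexicographic order.
A set $U\subseteq\binom{[0,n]}{i+2}$ is \emph{consistent} if it meets every packet in an initial or a final segment.
As in \cite{LW23}, we take the elements of $\B$ to be the consistent sets; this agrees with the original definition by \cite[Thm.~4.1]{Zie93}.
The minimum is $\emptyset$ and the maximum is $\binom{[0,n]}{i+2}$.

Given any $U\subseteq\binom{[0,n]}{i+2}$ and $K\in\binom{[0,n]}{i}$, define a tournament $\prec_K$ on $[0,n]\setminus K$ as follows.
For $a<b$, put
\[
a\prec_Kb\ \text{ if }K\cup\{a,b\}\notin U,\qquad b\prec_Ka\ \text{ if }K\cup\{a,b\}\in U.
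\]

\begin{lemma}\label{lem:tournament}
The set $U$ is consistent if and only if no $\prec_K$ has a $3$-cycle, that is, if and only if every $\prec_K$ is a total order.
\end{lemma}
\begin{proof}
Consistency fails exactly when three members of some packet, taken in order, lie alternately inside and outside $U$.
Triples of members of a packet are the triples $K\cup\{a,b\}$, $K\cup\{a,c\}$, $K\cup\{b,c\}$ with $|K|=i$ and $a<b<c$ outside $K$.
The two alternating patterns are the two cyclic orientations of $\{a,b,c\}$ by $\prec_K$.
\end{proof}

\subsection{Exterior algebras}

Let $\Lambda$ be the exterior algebra over $\mathbb Z$ on $z_0,\dots,z_n$, and let $E$ be the one on $x_0,\dots,x_n,y_0,\dots,y_n$.
We write $z_S$, $x_S$, $y_S$ for products taken in increasing order of index.
On both algebras, $d$ denotes the odd derivation sending every generator to~$1$, so that $dz_S$ is given by the same formula as $\partial S$.
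An algebra map which sends generators to generators commutes with~$d$.
Two such maps are
\[
\tau\colon E\to E,\quad x_a\leftrightarrow y_a,\qquad\text{and}\qquad\mu\colon E\to\Lambda,\quad x_a,y_a\mapsto z_a.
\]

Let $\iota_a$ be the odd derivation of $\Lambda$ sending $z_a$ to $1$ and the other generators to~$0$.
For $L=\{l_0<\dots<l_i\}$, put $\iota_L:=\iota_{l_i}\cdots\iota_{l_0}$.
Then $\iota_Lz_S=\pm z_{S\setminus L}$ if $L\subseteq S$, and $\iota_Lz_S=0$ otherwise.
The $\iota_a$ anticommute and their sum is $d$, so
\begin{equation}\label{eq:iota}
\iota_Ld=(-1)^{|L|}d\iota_L,\qquad\iota_{K\cup a}=(-1)^{|K|_{>a}}\iota_a\iota_K\quad(a\notin K).
\end{equation}

Finally, define a linear surjection
\[
\theta\colon E\to C\otimes C,\qquad\theta(x_Xy_Y):=(-1)^{|X|}X\otimes Y.
\]
Its kernel is spanned by the \emph{pure} monomials $x_X$ and $y_Y$.
We have
\begin{equation}\label{eq:theta}
\partial\theta=-\theta d,\qquad T\theta=-\theta\tau.
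\end{equation}
Indeed, on $x_Xy_Y$ both sides of the first identity give $(-1)^{|X|}\partial X\otimes Y-X\otimes\partial Y$, and both sides of the second give $(-1)^{|X||Y|+|Y|+1}Y\otimes X$.

\section{Coproducts from arbitrary sets}\label{sect:main}

In this section we construct the coproducts and prove the three parts of the theorem.
Throughout, we sort terms by their overlap.

For $L\subseteq[0,n]$, let $\omega_L:=\prod_{l\in L}y_lx_l$, which is even and hence central in $E$.
Let $E_L$ be the span of the monomials $x_Ay_B$ with $A$, $B$, $L$ pairwise disjoint.
As $\theta(\omega_Lx_Ay_B)=\pm(L\cup A)\otimes(L\cup B)$, every $\gamma\in C\otimes C$ can be written as
\[
\gamma=\sum_{L\subseteq[0,n]}\theta(\omega_L\gamma_L),\qquad\gamma_L\in E_L.
\]
For $L\neq\emptyset$ the \emph{component} $\gamma_L$ is unique, and its monomials correspond to the terms of $\gamma$ with overlap $L$.
The component $\gamma_\emptyset$ is unique modulo pure monomials, and equations between $\emptyset$-components are to be read in this sense.

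\begin{lemma}\label{lem:leibniz}
For all $\gamma\in C\otimes C$ and $L\subseteq[0,n]$, we have
\[
(\partial\gamma)_L=-d\gamma_L+\sum_{a\notin L}(y_a-x_a)\,\gamma_{L\cup a}.
\]
\end{lemma}
\begin{proof}
Since $d(y_ax_a)=x_a-y_a$, the Leibniz rule gives
\[
-d(\omega_L\gamma_L)=-\omega_L\,d\gamma_L+\sum_{a\in L}\omega_{L\setminus a}(y_a-x_a)\gamma_L.
\]
Here $d\gamma_L\in E_L$ and $(y_a-x_a)\gamma_L\in E_{L\setminus a}$.
Sum over $L$ and use $\partial\theta=-\theta d$.
\end{proof}

\begin{construction}\label{const}
Let $U\subseteq\binom{[0,n]}{i+2}$ be any subset, with indicator function~$\chi_U$.
For $L\in\binom{[0,n]}{i+1}$, let $\phi_L^U$ be the algebra map to $E$ defined on the generators $z_a$ with $a\notin L$ by
\[
\phi_L^U(z_a):=\tau^{|L|_{>a}+\chi_U(L\cup a)}\,y_a.
\]
We define
\[
\Delta_i^U(S):=\sum_{L\in\binom{[0,n]}{i+1}}\theta\bigl(\omega_L\,\phi_L^U\iota_Lz_S\bigr),
\]
and write $\Delta_i^{\max}$ when $U=\binom{[0,n]}{i+2}$.
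We allow $i=-1$, in which case $\Delta_{-1}^\emptyset(S)=\theta(y_S)=0$.
\end{construction}

For $i\geq0$, the chain $\Delta_i^U(S)$ has one term with overlap $L$ for each $L\in\binom S{i+1}$, and no others.
For consistent $U$ this is the coproduct of \cite{LW23}, signs included (Lemma~\ref{lem:signs}).

\subsection{Recovering Steenrod's coproducts}

Let $\overline U$ be the complement of $U$ in $\binom{[0,n]}{i+2}$.
We have $\phi_L^{\overline U}=\tau\phi_L^U$ and $\tau\omega_L=(-1)^{i+1}\omega_L$, so $T\theta=-\theta\tau$ gives
\begin{equation}\label{eq:complement}
\Delta_i^{\overline U}=(-1)^iT\Delta_i^U.
\end{equation}

\begin{theorem}\label{thm:steenrod}
The pair $\bigl((-1)^{\lfloor i/2\rfloor}\Delta_i,\ (-1)^{\lceil i/2\rceil}T\Delta_i\bigr)$ equals $(\Delta_i^\emptyset,\Delta_i^{\max})$ for even~$i$, and $(\Delta_i^{\max},\Delta_i^\emptyset)$ for odd~$i$.
\end{theorem}
\begin{proof}
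Let $U$ be the minimum for even $i$ and the maximum for odd $i$, so that $\chi_U\equiv i$ modulo~$2$.
Then $\phi_L^U(z_a)=x_a$ exactly when $|L|_{>a}+i$ is odd, that is, when $|L|_{<a}$ is even.
So $\Delta_i^U$ has the same terms as \eqref{eq:steenrod}, and the coefficients differ by $(-1)^{\lfloor i/2\rfloor}$ by Lemma~\ref{lem:signs}.
Equation \eqref{eq:complement} gives the other member of the pair.
\end{proof}

\subsection{The homotopy formula as a telescoping sum}

Write $Df:=\partial f-(-1)^if\partial$.
By \eqref{eq:complement}, the formula \eqref{H} reads
\[
Df=R,\qquad\text{where }R:=\Delta_{i-1}^\emptyset-\Delta_{i-1}^{\max}.
\]
For a face $S$ and $K\in\binom Si$, put $V:=S\setminus K$, and for $a\in V$ put
\[
u_a:=\tau^{|K|_{>a}}y_a,\qquad v_a:=\tau u_a,\qquad P_a:=\{b\in V\mid b\prec_Ka\}.
\]
For $P\subseteq V$, let $m_P$ be obtained from $\iota_Kz_S=\pm z_V$ by replacing $z_a$ with $v_a$ for $a\in P$, and with $u_a$ for $a\notin P$.

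\begin{proposition}\label{prop:key}
For any $U\subseteq\binom{[0,n]}{i+2}$, every term of $R(S)$ or of $(D\Delta_i^U)(S)$ has its overlap in $\binom Si$.
For $K\in\binom Si$, we have
\[
R(S)_K=m_\emptyset-m_V,\qquad(D\Delta_i^U)(S)_K=\sum_{a\in V}(m_{P_a}-m_{P_a\cup a}).
\]
\end{proposition}
\begin{proof}
The claims about $R$ restate Construction~\ref{const}.
By Lemma~\ref{lem:leibniz}, the overlaps occurring in $(D\Delta_i^U)(S)$ are subsets of $S$ of size $i+1$ or $i$.
If $|L|=i+1$, the $L$-component is
\[
-d\phi_L^U\iota_Lz_S-(-1)^i\phi_L^U\iota_Ldz_S,
\]
which vanishes by \eqref{eq:iota}, since $\phi_L^U$ commutes with $d$.
If $|K|=i$, then, again by \eqref{eq:iota}, the $K$-component is
\[
\sum_{a\in V}(y_a-x_a)\,\phi_{K\cup a}^U\iota_{K\cup a}z_S=\sum_{a\in V}(u_a-v_a)\,\phi_{K\cup a}^U\iota_a\iota_Kz_S.
\]
For $b\in V\setminus a$, the generator $\phi_{K\cup a}^U(z_b)$ is obtained from $u_b$ by applying $\tau$ once if $b<a$, and once if $K\cup\{a,b\}\in U$.
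It is therefore $v_b$ if $b\prec_Ka$, and $u_b$ otherwise.
As $\iota_Kz_S=z_a\,\iota_a\iota_Kz_S$, the summand indexed by $a$ is $m_{P_a}-m_{P_a\cup a}$.
\end{proof}

\begin{theorem}\label{thm:homotopy}
The coproduct $\Delta_i^U$ satisfies \eqref{H} if and only if $U$ is consistent.
\end{theorem}
\begin{proof}
We combine Lemma~\ref{lem:tournament} with Proposition~\ref{prop:key}.
If $U$ is consistent, list $V$ as $a_1\prec_K\dots\prec_Ka_k$.
Then $P_{a_j}=\{a_1,\dots,a_{j-1}\}$, and the sum telescopes to $m_\emptyset-m_V$.

Otherwise, some $\prec_K$ has a $3$-cycle on a set $V=\{a,b,c\}$.
For $S=K\cup V$, the sum is
\[
m_a+m_b+m_c-m_{\{a,b\}}-m_{\{a,c\}}-m_{\{b,c\}}.
\]
These six monomials are distinct, and none is pure if $K=\emptyset$.
So $(D\Delta_i^U)(S)$ has six terms with overlap $K$, whereas $R(S)$ has at most two.
\end{proof}

\begin{example}
For $i=1$ and $U=\emptyset$, we have
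\begin{align*}
\Delta_1^\emptyset(012)&=\theta(\omega_{01}y_2-\omega_{02}x_1+\omega_{12}y_0)\\
&=-01\otimes012+012\otimes02-12\otimes012.
\end{align*}
The component of $(D\Delta_1^\emptyset)(012)$ at $K=\{0\}$ is
\[
(y_1-x_1)y_2-(y_2-x_2)x_1=(y_1y_2-x_1y_2)+(x_1y_2-x_1x_2)=y_1y_2-x_1x_2.
\]
It represents $0\otimes012-012\otimes0$, which is the part of $(\Delta_0-T\Delta_0)(012)$ with overlap~$\{0\}$.
\end{example}

\subsection{Coproducts without redundant terms}

It remains to show that there are no other solutions with so few terms.
We do not assume that $f$ is homogeneous, or that $f(S)$ involves only the vertices of $S$.

\begin{theorem}\label{thm:all}
Let $f\colon C\to C\otimes C$ be a linear map satisfying \eqref{H}, such that $f(S)$ has at most $\binom{|S|}{i+1}$ terms for every face $S$.
If $i=0$, assume also that $f(p)=p\otimes p$ for every vertex $p$.
Then $f=\Delta_i^U$ for a unique $U\in\B$.
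\end{theorem}
\begin{proof}
For $|S|=i+2$, the chain $\Delta_i^U(S)$ is $\Delta_i^{\max}(S)$ if $S\in U$ and $\Delta_i^\emptyset(S)$ if not, and these two differ.
So the only candidate is
\[
U:=\bigl\{S\in\tbinom{[0,n]}{i+2}\mid f(S)\neq\Delta_i^\emptyset(S)\bigr\}.
\]
We show that $\gamma:=f(S)-\Delta_i^U(S)$ vanishes, by induction on $|S|$.
Theorem~\ref{thm:homotopy} then shows that $U$ is consistent.

By induction, $f$ and $\Delta_i^U$ agree on $\partial S$, so
\begin{equation}\label{eq:error}
\partial\gamma=R(S)-(D\Delta_i^U)(S).
\end{equation}
If $|S|\leq i+2$, then $\Delta_i^U$ agrees with $\Delta_i^\emptyset$ or with $\Delta_i^{\max}$ on $S$ and its faces, so $\partial\gamma=0$ by Theorem~\ref{thm:homotopy}.

\smallskip
\emph{Small faces.}
If $|S|\leq i$, then $f(S)=0=\Delta_i^U(S)$.
Let $|S|=i+1$.
For $i=0$ we have $\gamma=0$ by assumption.
For $i>0$, the chain $f(S)$ has at most one term, and has the same boundary as $\Delta_i^U(S)=\pm S\otimes S$.
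For $a\in S$, the only basis element with both $(S\setminus a)\otimes S$ and $S\otimes(S\setminus a)$ in its boundary is $S\otimes S$.
Hence $\gamma=0$.

\smallskip
\emph{One term for each overlap.}
Now let $|S|\geq i+2$, and write $f_L$ and $g_L$ for the components of $f(S)$ and $\Delta_i^U(S)$.
Let $L\in\binom S{i+1}$.
By \eqref{eq:error} and Proposition~\ref{prop:key}, we have $(\partial\gamma)_L=0$.
By Lemma~\ref{lem:leibniz}, this says that
\begin{equation}\label{eq:count}
df_L-dg_L=\sum_{a\notin L}(y_a-x_a)f_{L\cup a}.
\end{equation}
The map $\mu$ kills the right-hand side, so
\[
d\mu(f_L)=d\mu(g_L)=\pm dz_{S\setminus L}\neq0.
\]
Thus $f_L\neq0$ for each of the $\binom{|S|}{i+1}$ sets $L$, which uses up all the terms allowed.
So each of these $f_L$ is a multiple of one monomial, and all other components of $f(S)$ vanish.
Equation \eqref{eq:count} becomes $df_L=dg_L$.
In particular, $f_L$ and $g_L$ have the same length $|S|-i-1$.

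\smallskip
\emph{The case $|S|\geq i+3$.}
Here $g_L$ has length at least two, so each of its generators occurs in $dg_L=df_L$, and hence in $f_L$.
Therefore $f_L$ is a multiple of $g_L$, and $df_L=dg_L$ gives $f_L=g_L$.
So $\gamma=0$.

\smallskip
\emph{The case $|S|=i+2$.}
Here $df_L=dg_L=\pm1$, so $f_L$ and $g_L$ are generators multiplied by a common sign.
For distinct $a,b\in S$, the component of $\partial\gamma=0$ at $S\setminus\{a,b\}$ is
\begin{equation}\label{eq:pair}
(y_a-x_a)\,\gamma_{S\setminus b}+(y_b-x_b)\,\gamma_{S\setminus a}=0.
\end{equation}
Let $w$ be a generator occurring in $\gamma_{S\setminus b}$; its index is not $a$.
One of $x_aw$ and $y_aw$ is not pure, and so must cancel against a monomial of the second summand.
Hence $w$ is $x_b$ or $y_b$.
Since $d\gamma_{S\setminus b}=0$, we obtain $\gamma_{S\setminus b}=\lambda_b(y_b-x_b)$ for an integer $\lambda_b$, and this holds for every $b\in S$.
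The coefficient of $x_ay_b$ in \eqref{eq:pair} now gives $\lambda_a=\lambda_b$.

Consequently, either $f_L=g_L$ for all $L$, or $f_L=\tau g_L$ for all $L$.
In both cases $f(S)$ is one of $\Delta_i^\emptyset(S)$ and $\Delta_i^{\max}(S)$, so it equals $\Delta_i^U(S)$ by the definition of $U$.
\end{proof}

\begin{remark}
The bound on the number of terms is needed for $i=0$ as well, as $2\Delta_0-T\Delta_0$ shows.
The proofs above apply unchanged over any non-zero commutative ring, in particular over $\mathbb Z/2\mathbb Z$.
\end{remark}

\section{Implications for minimality}\label{sect:min}

Theorem~\ref{thm:all} applies to any solution which has the fewest terms on each face within some class containing $\Delta_i^\emptyset$.
In this section we show that, in the most natural such class, every $\Delta_i^U$ with $U$ consistent attains the minimum.
Call $f$ \emph{local} if it has degree $i$ and each $f(S)$ involves only vertices of $S$.

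\begin{proposition}
Let $f$ be a local solution of \eqref{H}, with $f(p)=p\otimes p$ if $i=0$.
Then $f(S)$ has at least $\binom{|S|}{i+1}$ terms for every $S$.
Equality holds for all $S$ if and only if $f=\Delta_i^U$ for some $U\in\B$.
\end{proposition}
\begin{proof}
Fix $L\in\binom{[0,n]}{i+1}$.
By Theorem~\ref{thm:all}, it suffices to show that $\mu(f(S)_L)=\iota_Lz_S$ for all $S$.
Both sides vanish unless $L\subseteq S$.
For degree reasons, $f$ vanishes on the proper faces of $L$, and $f(L)$ is a multiple of $L\otimes L$.
So $f(L)=\Delta_i^\emptyset(L)$ as before, which settles the case $S=L$.
For $S\supsetneq L$, Lemma~\ref{lem:leibniz}, \eqref{H} and induction give
\[
d\mu(f(S)_L)=(-1)^{i+1}\mu(f(\partial S)_L)=(-1)^{i+1}\iota_Ldz_S=d\iota_Lz_S.
\]
By locality, $\mu(f(S)_L)$ is a multiple of $z_{S\setminus L}$, and $dz_{S\setminus L}\neq0$.
The claim follows.
\end{proof}

\begin{remark}
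For $i\geq1$, the lower bound fails without locality.
Fix a vertex $p$, and let $h\colon C\to C$ be the cone operator corresponding to $z_S\mapsto z_pz_S$.
The map $R=D\Delta_i^\emptyset$ vanishes on vertices and satisfies $\partial R=(-1)^{i-1}R\partial$.
Hence $f=(-1)^{i-1}Rh$ satisfies $Df=R(\partial h+h\partial)=R$, and yet $f(S)=0$ whenever $p\in S$.
This is why we state Theorem~\ref{thm:all} with an explicit bound.
\end{remark}

\appendix

\section{Comparison of sign conventions}\label{sect:signs}

The proofs of Theorems~\ref{thm:homotopy} and~\ref{thm:all} never use the sign of an individual term.
We compute it here in order to compare Construction~\ref{const} with the earlier formulas.

Fix $L\in\binom S{i+1}$.
Let $A$ be the set of $a\in S\setminus L$ with $|L|_{>a}+\chi_U(L\cup a)$ odd, and let $B:=S\setminus(L\cup A)$.
In \cite[Constr.~3.2]{LW23}, the summand indexed by $L$ is $(-1)^{\varepsilon'}(L\cup A)\otimes(L\cup B)$, where
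\[
\varepsilon'=\sum_{b\in B}|A|_{<b}+\binom{i+1}2+|S||A|.
\]
All congruences below are modulo $2$.

\begin{lemma}\label{lem:signs}
We have $\theta(\omega_L\phi_L^U\iota_Lz_S)=(-1)^\varepsilon(L\cup A)\otimes(L\cup B)$, where
\[
\varepsilon=\inv(A,B)+i|A|+\binom{i+1}2\equiv\varepsilon'.
\]
If $\chi_U\equiv i$, then $\varepsilon+\lfloor i/2\rfloor$ is congruent to the exponent in \eqref{eq:steenrod}.
\end{lemma}
\begin{proof}
Put $r=i+1$ and $s=\inv(L,A)+\inv(L,B)$.
Reordering generators gives
\begin{gather*}
\phi_L^U\iota_Lz_S=(-1)^{s+\inv(A,B)}x_Ay_B,\qquad\omega_L=(-1)^{r+\binom r2}x_Ly_L,\\
x_Ly_Lx_Ay_B=(-1)^{s+r|A|}x_{L\cup A}y_{L\cup B},
\end{gather*}
and $\theta$ contributes $(-1)^{r+|A|}$.
The product of these four signs is $(-1)^\varepsilon$.
Next, $\varepsilon\equiv\varepsilon'$ because $\sum_{b\in B}|A|_{<b}=|A||B|-\inv(A,B)$ and $|S||A|\equiv(i+|B|)|A|$.

If $\chi_U\equiv i$, then $|L|_{>b}\equiv i$ for all $b\in B$.
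The exponent in \eqref{eq:steenrod} is therefore congruent to
\[
\inv(A,B)+i|B|+i(i+|A|+|B|)\equiv\inv(A,B)+i|A|+i,
\]
which differs from $\varepsilon$ by $\binom i2\equiv\lfloor i/2\rfloor$.
\end{proof}

\end{document}
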